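\documentclass[oneside,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\par\nobreak\noindent}

\title{An elementary proof of well-posedness for stochastic continuity equations with conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
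Gess and Smith proved that a non-linear, partially degenerate noise in divergence form makes the continuity equation well-posed for a class of drifts with unbounded divergence. Their proof rests on the regularity theory of fully non-linear parabolic equations. We give a short proof in which this theory is replaced by one energy estimate in $H^{-1}$, and the approximate solutions are given by an explicit recursion. The argument also weakens the hypotheses. The negative part of the divergence need only lie in $L^q$ for some $q>\max\{2,1+d/2\}$ instead of $q>d+2$, the drift need not have compact support, and the noise flux need only be $C^1$.
\end{abstract}

\tableofcontents

\section{Introduction}
A density $\rho$ carried by a velocity field $u$ obeys the continuity equation
\begin{equation*}
\partial_t\rho+\Div(\rho u)=0\quad\text{on}\quad[0,T]\times\R^d,\qquad \rho|_{t=0}=\rho_0 .
\end{equation*}
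For Sobolev fields, the theory of DiPerna/Lions \cite{DL} gives well-posedness when $\Div u\in L^1_t(L^\infty_x)$. Without this bound, mass may collapse to a point in finite time. This happens for $d=1$ and $u(x)=-\sign(x)|x|^\alpha$ with $0<\alpha<1$.

Flandoli/Gubinelli/Priola \cite{FGP} showed that transport noise can compensate for an unbounded divergence in linear equations. Beck/Flandoli/Gubinelli/Maurelli \cite{BFGM} studied this effect through the parabolic equations solved by moments of the solution, and Gess/Maurelli \cite{GM} obtained a similar effect for scalar conservation laws with linear noise. Gess/Smith \cite{GS} then treated the equation
\begin{equation}\label{eq:SPDE}
\partial_t\rho+\Div(\rho u)+\nabla B(\rho)\circ\dot W=0\quad\text{on}\quad[0,T]\times\R^d,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $u$ is deterministic. Here the noise is non-linear, and it is only required to be active at large densities. The purpose of this article is to give a simpler proof of their well-posedness theorem. We work under the following hypotheses.

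\begin{Hyp}[Renormalization]\label{hyp:renorm}
$u\in L^1_t(W^{1,1}_x)$, and $\Div u\in L^r_{t,x}$ with $r>1$.
\end{Hyp}
\begin{Hyp}[Sub-criticality]\label{hyp:sub}
$u\in L^\infty_{t,x}$, and $(\Div u)_-\in L^q_{t,x}$ with $q>\max\{2,1+d/2\}$.
\end{Hyp}
\begin{Hyp}[Asymptotic ellipticity]\label{hyp:noise}
$B\in C^1(\R)$, and $b:=B'$ satisfies
\begin{equation*}
\sup_{v\in\R}b^2(v)\le\Lambda<\infty,\qquad \lambda:=\liminf_{|v|\to\infty}b^2(v)>0 .
\end{equation*}
\end{Hyp}

Kinetic solutions are understood exactly as in \cite{GS}. The definition is recalled in Section \ref{sec:KES}.

\begin{Thm}\label{thm:main}
Assume Hypotheses \ref{hyp:renorm}--\ref{hyp:noise}. Then \eqref{eq:SPDE} has exactly one kinetic solution starting from any given $\rho_0\in L^1_x\cap L^\infty_x$. If $\rho_1,\rho_2$ are the solutions starting from $\rho_{0,1},\rho_{0,2}$, then for almost every $t\in[0,T]$,
\begin{equation}\label{eq:contraction}
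\E\int_{\R^d}|\rho_1(t,x)-\rho_2(t,x)|\dd x\le\int_{\R^d}|\rho_{0,1}(x)-\rho_{0,2}(x)|\dd x .
\end{equation}
\end{Thm}

The main theorem of \cite{GS} is the case where, in addition, $q>d+2$, $u$ has compact support and $B\in C^3$. It is stated there with a constant in \eqref{eq:contraction}, although the proof in \cite{GS} also gives the constant one.

Let us compare the two proofs; we know of no third one. The central difficulty is to bound the moments $U=\E|\rho|^p$, which do not solve a closed equation. In \cite{GS} this is done with a weight that is a sub-solution for all admissible diffusion coefficients at once. To build it, the support of $u$ is cut into annuli, a parabolic Pucci equation is solved for each annulus by the $L^p$ theory of Crandall/Kocan/\'Swi\k{e}ch \cite{CKS}, and the pieces are glued together. Our proof differs in three places.

First, we use no weight and no auxiliary parabolic problem. The second order term in the equation for $U$ is $\Delta V$, where $V$ is a \emph{scalar} function comparable to $U$ up to a harmless error. Testing with $(1-\Delta)^{-1}U$ turns this term into $-\int UV$ plus a lower order term, and Sobolev's inequality closes the estimate. This energy estimate is known in the theory of reaction-diffusion and cross-diffusion systems as the duality lemma of Martin, Pierre and Schmitt; see \cite{PS} and, for the $H^{-1}$ form, \cite[Section 4]{BMM}. Our main observation is that it applies to the moments of \eqref{eq:SPDE} and absorbs the unbounded divergence. Unlike an argument with Pucci operators, it relies on the It\^o correction being isotropic.

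Second, higher moments in $\omega$ follow from first moments by H\"older's inequality. No martingale inequality is needed.

Third, \cite{GS} solves a BGK model by a fixed point argument on top of Kunita's theory of stochastic flows. We use the transport-collapse scheme of Brenier \cite{Br} and Giga/Miyakawa \cite{GiM}, which Gess/Perthame/Souganidis \cite{GPS} adapted to rough fluxes. The scheme is explicit, and here it only requires solving an ordinary differential equation.

For uniqueness we keep the strategy of \cite{GS,GM}, which combines Perthame's functional $|f|-f^2$ \cite{Pe} with the commutator lemma of \cite{DL}. We give a compact version of this argument in full. It includes the jumps in time, for which \cite{GS} refers to \cite{DV,GM}. No result of \cite{GS} is used.

\subsection{Notation}
Subscripts on function spaces indicate the variables $t\in[0,T]$, $x\in\R^d$ and $v\in\R$. We write $z=(x,v)$ and $\la f,\varphi\ra=\int_{\R^{d+1}}f\varphi\dd z$. The operators $\nabla$, $\Div$ and $\Delta$ act in $x$ unless they carry the subscript $z$. On $\R^d$ we use $\|\cdot\|_p$ for the $L^p$ norm and set $\|w\|_{H^s}=\|(1-\Delta)^{s/2}w\|_2$. Throughout,
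\begin{equation*}
D=\Div u,\qquad a=(u,-vD),\qquad L\varphi=a\cdot\nabla_z\varphi+\tfrac12b^2(v)\Delta\varphi .
\end{equation*}
Note that $\Div_za=0$. Since $D\in L^1_{t,x}$, we may take $q$ and $r$ finite, and $D_-\in L^2_{t,x}$.

We let $(\mathcal F_t)$ be the augmented filtration of $W$ and $\mathcal P$ its predictable $\sigma$-algebra. This filtration is right-continuous, and every adapted c\`adl\`ag process is predictable \cite[Chapter V, \S3]{RY}.

\subsection{Structure of the article}
Section \ref{sec:KES} recalls the notion of solution, and Section \ref{sec:formal} explains the main estimate informally. Section \ref{sec:exist} proves this estimate for the transport-collapse scheme and obtains a generalized kinetic solution in the limit. Section \ref{sec:unique} contains the renormalization argument and the proof of Theorem \ref{thm:main}. The scheme itself is constructed in the appendix.

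\subsection{Kinetic entropy solutions}\label{sec:KES}
The Maxwellian of a density $\rho$ is the function $\chi(\rho)(x,v)=1_{v<\rho(x)}-1_{v<0}$.

\begin{Def}\label{def:measure}
A \emph{kinetic measure} is a weak-$*$ measurable map $m$ from $\Omega$ to the finite non-negative measures on $[0,T]\times\R^{d+1}$ with two properties. First, $\E(\int|v|^p\dd m)^\ell<\infty$ for all $p\ge0$ and $\ell\ge1$. Second, $t\mapsto\int_{[0,t]\times\R^{d+1}}\varphi\dd m$ is predictable for each $\varphi\in C_c^\infty(\R^{d+1})$.
\end{Def}

\begin{Def}\label{def:sol}
A measurable function $\rho$ on $\Omega\times[0,T]\times\R^d$ is a \emph{kinetic solution} of \eqref{eq:SPDE} starting from $\rho_0$ if $f=\chi(\rho)$ and $f_0=\chi(\rho_0)$ satisfy the following.
\begin{enumerate}
\item As an $L^\infty_{x,v}$-valued process, $f$ is weak-$*$ predictable.
\item $\E\big(\int_0^T\la|f|,1+|v|^p\ra\dd t\big)^\ell<\infty$ for all $p\ge0$ and $\ell\ge1$.
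\item There is a kinetic measure $m$ such that, for each $\varphi\in C^1([0,T];C_c^\infty(\R^{d+1}))$ and almost every $(\omega,t)$,
\begin{equation}\label{eq:weak}
\begin{split}
\la f(t),\varphi(t)\ra={}&\la f_0,\varphi(0)\ra+\int_0^t\la f,\partial_t\varphi+L\varphi\ra\dd s\\
&+\int_0^t\la f,b\nabla\varphi\ra\cdot\dd W_s-\int_{[0,t]\times\R^{d+1}}\partial_v\varphi\dd m .
\end{split}
\end{equation}
\end{enumerate}
\end{Def}

\subsection{The formal a priori estimate}\label{sec:formal}
This section is motivation only. Suppose that $\rho$ is a smooth solution and that $\lambda\le b^2\le\Lambda$ everywhere. Put $U=\E\rho^2$ and $V=\E\int_0^\rho vb^2(v)\dd v$. It\^o's formula gives
\begin{equation*}
\partial_tU=\Delta V-\Div(uU)-DU,\qquad \tfrac\lambda2U\le V\le\tfrac\Lambda2U .
\end{equation*}
Nothing is known about the regularity of $V/U$, so testing with $U$ is of no use. We test instead with $w=(1-\Delta)^{-1}U\ge0$. Since $\Delta w=w-U$, we find
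\begin{equation*}
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_{H^1}^2+\frac\lambda2\|U\|_2^2\le\|U\|_2\Big(\frac\Lambda2\|w\|_2+\|u\cdot\nabla w\|_2+\|D_-w\|_2\Big).
\end{equation*}
In the range $q>d+2$ of \cite{GS}, the inequalities of H\"older and Sobolev give $\|D_-w\|_2\le C\|D_-\|_q\|w\|_{H^1}$. Gronwall's lemma then bounds $U$ in $L^2_{t,x}$, which rules out concentration.

\section{Existence of generalized kinetic solutions}\label{sec:exist}
In this section we assume Hypotheses \ref{hyp:renorm}--\ref{hyp:noise} and fix $\rho_0\in L^1_x\cap L^\infty_x$. Constants $C$ may depend on the data and on the exponents $p,\ell$, but never on $n$.

Extend $u$ by zero outside $[0,T]$. Let $u_n$ and $b_n$ be the mollifications at scale $1/n$ of $u$ in $(t,x)$ and of $b$ in $v$. Define $D_n$ and $L_n$ accordingly, and put $g_n=(D_n)_-$. Then $\|u_n\|_{L^\infty_{t,x}}\le\|u\|_{L^\infty_{t,x}}$, and by Jensen's inequality $g_n$ is bounded in $L^1_{t,x}\cap L^q_{t,x}$, hence in $L^2_{t,x}$. The continuous function $b$ has a constant sign near $+\infty$ and near $-\infty$. Hence there is $v_0>0$ such that, for all $n$,
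\begin{equation}\label{eq:bn}
\tfrac\lambda2\,1_{|v|\ge v_0}\le b_n^2(v)\le\Lambda .
\end{equation}

Let $t_k=kT/n$. The transport-collapse scheme moves $f_n$ along the characteristics of the kinetic equation between the times $t_k$, and at each $t_k$ replaces it by the Maxwellian with the same density. The appendix gives the construction and proves the following properties.

\begin{Prop}\label{prop:scheme}
For each $n$ there are a predictable process $f_n$, a constant $K_n$, and a random measure $m_n=\sum_{k=1}^n\delta_{t_k}\otimes\mu_k(z)\dd z$, where $0\le\mu_k\in L^1_{x,v}$ is $\mathcal F_{t_k}$-measurable, such that:
\begin{enumerate}
\item $0\le\sign(v)f_n\le1$ and $\|f_n(t)\|_{L^1_{x,v}}\le\|\rho_0\|_1$. Both $f_n$ and $\mu_k$ vanish for $|v|>K_n$.
\item Each $f_n(t_k)$ is a Maxwellian, and $f_n(0)=f_0=\chi(\rho_0)$.
\item The pair $(f_n,m_n)$ satisfies \eqref{eq:weak} with $L_n,b_n$ in place of $L,b$, almost surely for all $t$. Here $\varphi$ may be any function such that $\varphi$, $\partial_t\varphi$, $\nabla_z\varphi$, $\nabla_z^2\varphi$ are continuous, and bounded on $\{|v|\le K_n\}$.
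\end{enumerate}
\end{Prop}

\subsection{A priori estimates}
For an odd integer $p\ge1$ we have $v^pf_n=|v|^p|f_n|$ and $v^{p-1}\ge0$. The next lemma is the only place where the lower bound on the noise is used.

\begin{Lem}\label{lem:energy}
Let $p\ge1$ be odd and $U=\E\int_\R v^pf_n\dd v$. Then $\|U\|_{L^2_{t,x}}\le C$.
\end{Lem}
\begin{proof}
Define
\begin{equation*}
V=\frac12\E\int_\R b_n^2v^pf_n\dd v,\qquad N=\E\int_{|v|<v_0}v^pf_n\dd v .
\end{equation*}
By \eqref{eq:bn} and Part 1 of Proposition \ref{prop:scheme},
\begin{equation}\label{eq:compare}
\tfrac\lambda4(U-N)\le V\le\tfrac\Lambda2U,\qquad \|N\|_2^2\le\|N\|_\infty\|N\|_1\le2v_0^{2p+1}\|\rho_0\|_1 .
\end{equation}
For fixed $n$, the non-negative functions $U(t)$ and $V(t)$ are bounded in $L^1_x\cap L^\infty_x$, uniformly in $t$. Set
\begin{equation*}
w=(1-\Delta)^{-1}U,\qquad e=\int_{\R^d}Uw\dd x=\|w\|_{H^1}^2 .
\end{equation*}
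The kernel of $(1-\Delta)^{-1}$ is positive, so $w\ge0$.

\step{Step 1: Energy identity}
Use the test functions $v^p\phi(x)$ with $\phi\in C_c^\infty(\R^d)$ and take expectations. On each interval $[t_k,t_{k+1})$ this gives
\begin{equation*}
\partial_tU=\Delta V-\Div(u_nU)-pD_nU ,
\end{equation*}
while at the grid points $U(t_k)-U(t_k-)=-p\,\E\int v^{p-1}\mu_k\dd v\le0$. Positivity of the kernel therefore gives $e(t_k)\le e(t_k-)$.

On $[t_k,t_{k+1})$ the derivative $\partial_tU$ is bounded in $H^{-2}$. So $w$ is Lipschitz in $L^2_x$, and $U$ is weakly continuous in $L^2_x$. The identity
$e(t)-e(s)=\int(U(t)+U(s))(w(t)-w(s))\dd x$
shows that $e$ is Lipschitz there, with $e'=2\int U\partial_tw\dd x$ almost everywhere. As $\Delta w=w-U$, this reads
\begin{equation}\label{eq:energy}
\tfrac12e'=\int_{\R^d}\big(V(w-U)+Uu_n\cdot\nabla w-pD_nUw\big)\dd x .
\end{equation}

\step{Step 2: Gronwall argument}
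From \eqref{eq:compare}, \eqref{eq:energy} and $Uw\ge0$ we obtain
\begin{equation*}
\tfrac12e'+\tfrac\lambda4\|U\|_2^2\le C\|U\|_2\big(1+e^{1/2}+\|g_nw\|_2\big).
\end{equation*}
The condition on $q$ says that $q>2$ and $2-2/q>d/q$. Hence $H^{2-2/q}$ embeds in $L^{2q/(q-2)}$. By H\"older's inequality and interpolation between $\|w\|_{H^1}=e^{1/2}$ and $\|w\|_{H^2}=\|U\|_2$,
\begin{equation*}
\|U\|_2\|g_nw\|_2\le C\|U\|_2\|g_n\|_q\|w\|_{H^{2-2/q}}\le C\big(\|g_n\|_q^q\,e\big)^{1/q}\big(\|U\|_2^2\big)^{1-1/q}.
\end{equation*}
Young's inequality now yields
\begin{equation*}
e'+\tfrac\lambda4\|U\|_2^2\le C+C\big(1+\|g_n\|_q^q\big)e .
\end{equation*}
The jumps of $e$ are non-positive, $e(0)\le\|\rho_0^{p+1}\|_2^2$, and $\int_0^T\|g_n\|_q^q\dd t\le C$. Gronwall's lemma bounds $e$, and integrating in time completes the proof.
\end{proof}

\begin{Lem}\label{lem:moments}
For all $p\ge0$ and $\ell\ge1$,
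\begin{equation*}
\E\Big(\sup_{t\le T}\la|f_n(t)|,1+|v|^p\ra+\int|v|^p\dd m_n\Big)^\ell\le C .
\end{equation*}
\end{Lem}
\begin{proof}
For odd $p$ put $Z_p=\int_0^T\la|f_n|,|v|^pg_n\ra\dd t$. The test function $v^p$ produces no stochastic integral. It gives, almost surely for all $t$,
\begin{equation}\label{eq:pathwise}
\la|f_n(t)|,|v|^p\ra+p\int_{[0,t]\times\R^{d+1}}|v|^{p-1}\dd m_n\le\|\rho_0\|_{p+1}^{p+1}+pZ_p .
\end{equation}
By Lemma \ref{lem:energy}, $\E Z_p\le\|g_n\|_{L^2_{t,x}}\|U\|_{L^2_{t,x}}\le C$ for every odd $p$.

Now let $\ell$ be odd as well. Apply H\"older's inequality for the measure $g_n(1+v^2)^{-1}\dd z\dd t$, whose mass is $\pi\|g_n\|_{L^1_{t,x}}\le C$. Since $|f_n|\le1$, we get
\begin{equation*}
Z_p^\ell\le C\int_0^T\la|f_n|,|v|^{p\ell}(1+v^2)^{\ell-1}g_n\ra\dd t\le C\big(Z_{p\ell}+Z_{p\ell+2\ell-2}\big).
\end{equation*}
Both indices on the right are odd, so $\E Z_p^\ell\le C$. Thus the right side of \eqref{eq:pathwise} is bounded in every $L^\ell(\Omega)$, $\ell<\infty$. The case $p=1$ controls the total mass of $m_n$, and $\|f_n(t)\|_{L^1_{x,v}}\le\|\rho_0\|_1$. All other exponents follow from $|v|^p\le1+|v|^{p'}$ for $p\le p'$.
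\end{proof}

\subsection{The limit of vanishing time step}
Let $\K$ be the set of $F\in L^1_{x,v}$ such that
\begin{equation*}
0\le\sign(v)F\le1\quad\text{a.e.},\qquad \partial_vF\le\delta_{v=0}\quad\text{as distributions}.
\end{equation*}
This set is convex and contains $\chi(\rho)$ for every $\rho\in L^1_x$. If $F\in\K$, then for almost every $x$ the function $v\mapsto F(x,v)+1_{v<0}$ has a non-increasing representative with values in $[0,1]$. In particular $\partial_vF(x,\cdot)$ is a measure of total variation at most $2$.

\begin{Def}\label{def:gen}
A measurable function $f$ on $\Omega\times[0,T]\times\R^{d+1}$ is a \emph{generalized kinetic solution} starting from $f_0\in\K$ if $f(t)\in\K$ for almost every $(\omega,t)$ and Parts 1--3 of Definition \ref{def:sol} hold.
\end{Def}

\begin{Prop}\label{prop:exist}
There is a $\mathcal P\otimes\mathcal B(\R^{d+1})$-measurable generalized kinetic solution starting from $\chi(\rho_0)$.
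\end{Prop}
\begin{proof}
Since \eqref{eq:weak} is affine in $(f,m)$, we may work with convex combinations.

\step{Step 1: Compactness}
Finite measures on $\R^{d+2}$ embed boundedly in $H^{-d-2}(\R^{d+2})$, and $f_n^2\le|f_n|$. By Lemma \ref{lem:moments}, the sequence $(f_n,m_n)$ is bounded in the Hilbert space
\begin{equation*}
L^2(\Omega\times[0,T],\mathcal P;L^2_{x,v})\times L^2(\Omega;H^{-d-2}(\R^{d+2})).
\end{equation*}
By weak compactness and Mazur's lemma, there are convex combinations $(\bar f_n,\bar m_n)$ of $\{(f_j,m_j)\}_{j\ge n}$ that converge strongly to some $(f,m)$. We choose $f$ to be $\mathcal P\otimes\mathcal B(\R^{d+1})$-measurable. Along a subsequence, $\bar f_n\to f$ almost everywhere, and almost surely $\bar m_n\to m$ as distributions. Since $\bar m_n\ge0$, the limit $m$ is a non-negative measure on $[0,T]\times\R^{d+1}$, and $\bar m_n\to m$ against all functions in $C_c(\R^{d+2})$.

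Clearly $0\le\sign(v)f\le1$. Lemma \ref{lem:moments}, convexity and Fatou's lemma give the moment bounds in Definitions \ref{def:measure} and \ref{def:sol}. If $\phi\in C_c(\R^{d+2})$ vanishes after time $t$, then $\int\phi\dd m=\lim\int\phi\dd\bar m_n$ is $\mathcal F_t$-measurable. By right-continuity of the filtration, the c\`adl\`ag processes in Definition \ref{def:measure} are adapted, hence predictable. So $m$ is a kinetic measure.

\step{Step 2: Identification}
Fix $\varphi$ as in Definition \ref{def:sol}. Then $L_n\varphi\to L\varphi$ in $L^1_{t,x,v}$ and $b_n\nabla\varphi\to b\nabla\varphi$ in $L^\infty_t(L^1_{x,v})$. Since $|f_n|\le1$, the pair $(f_n,m_n)$ satisfies \eqref{eq:weak}, with the coefficients $L$ and $b$, up to an error that tends to zero in $L^2(\Omega\times[0,T])$. The same is then true of $(\bar f_n,\bar m_n)$.

The terms containing $\bar f_n$ converge in $L^2(\Omega\times[0,T])$, by dominated convergence and It\^o's isometry. Almost surely, the term containing $\bar m_n$ converges at every $t$ with $m(\{t\}\times\R^{d+1})=0$, and so at all but countably many $t$. This proves \eqref{eq:weak}.

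\step{Step 3: Monotonicity in $v$}
Fix $0\le\varphi\in C_c^\infty(\R^{d+1})$ and put $A(F)=-\la F,\partial_v\varphi\ra-\int\varphi(x,0)\dd x$. For a Maxwellian, $A(\chi(\rho))=-\int\varphi(x,\rho(x))\dd x\le0$. For $t\in[t_k,t_{k+1})$, Proposition \ref{prop:scheme} therefore gives
\begin{align*}
\E\,A(f_n(t))_+&\le\E|\la f_n(t)-f_n(t_k),\partial_v\varphi\ra|\\
&\le\int_{t_k}^{t_{k+1}}\|L_n\partial_v\varphi\|_{L^1_{x,v}}\dd s+(\Lambda T/n)^{1/2}\|\nabla\partial_v\varphi\|_{L^1_{x,v}} .
\end{align*}
Hence $\E\int_0^TA(f_n)_+\dd t=O(n^{-1/2})$. The functional $A(\cdot)_+$ is convex and Lipschitz on $L^2_{x,v}$, so $A(f(t))\le0$ for almost every $(\omega,t)$. Letting $\varphi$ run through a countable dense set of non-negative test functions, we conclude that $f(t)\in\K$ for almost every $(\omega,t)$.
\end{proof}

\section{Existence and uniqueness of kinetic entropy solutions}\label{sec:unique}
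For $\eps,\delta\in(0,1)$, let $\eta_\eps(x)$ and $\psi_\delta(v)$ be standard mollifiers and put $\kappa=\eta_\eps\psi_\delta$. For $F\in\K$ define the commutator
\begin{equation*}
\mathcal R_{\eps,\delta}(F)=a\cdot\nabla_z(F*\kappa)-\Div_z(aF)*\kappa .
\end{equation*}
It is estimated in Lemma \ref{lem:comm} below.

\begin{Lem}[Renormalization lemma]\label{lem:renorm}
Assume Hypothesis \ref{hyp:renorm}, and let $u$ and $b$ be bounded. Every generalized kinetic solution $f$ starting from $f_0\in\K$ satisfies, for almost every $t$,
\begin{equation*}
\E\int_{\R^{d+1}}\big(|f(t)|-f(t)^2\big)\dd z\le\int_{\R^{d+1}}\big(|f_0|-f_0^2\big)\dd z .
\end{equation*}
\end{Lem}
\begin{proof}
Young's inequality and $|f|\le1$ give
\begin{equation*}
(1+|v|)|Df|\le|D|^r(1+|v|)^{-r}+(1+|v|)^{2r/(r-1)}|f| .
\end{equation*}
Since $r>1$, the moment bounds on $f$ imply
\begin{equation}\label{eq:integrable}
(1+|v|)(1+|D|)f\in L^1(\Omega\times[0,T]\times\R^{d+1}).
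\end{equation}

\step{Step 1: Smoothing and It\^o's formula}
Define $h(0-)=f_0*\kappa$ and, for $t\ge0$,
\begin{align*}
h(t)={}&f_0*\kappa+\int_0^t\Big(\tfrac12\Delta(b^2f)-\Div_z(af)\Big)*\kappa\dd s\\
&-\int_0^t\nabla(bf)*\kappa\cdot\dd W_s+\int_{[0,t]\times\R^{d+1}}\partial_v\kappa(\cdot-z')\dd m(s,z') .
\end{align*}
Convolution with any derivative of $\kappa$ maps finite measures and $L^2$ functions boundedly into the Hilbert space $H^{d+2}(\R^{d+1})\subset C^1_b$. By \eqref{eq:integrable}, $h$ is an adapted c\`adl\`ag process in this space.

Taking $\varphi=\kappa(z-\cdot)$ in \eqref{eq:weak}, for a countable dense set of $z$, shows that $h(t)=f(t)*\kappa$ for almost every $(\omega,t)$. Since $f_0$ and $f(t)$ lie in $\K$, we have
\begin{equation}\label{eq:hbounds}
|h|\le1,\qquad\partial_vh\le\psi_\delta
\end{equation}
at $0-$ and at almost every time. The paths are c\`adl\`ag in $C_b^1$. So, almost surely, \eqref{eq:hbounds} holds for both $h(t)$ and $h(t-)$ at every $t\in[0,T)$.

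Put $\sigma=\sign*\psi_\delta$, so that $\sigma'=2\psi_\delta$, and define
\begin{equation*}
Q_{\eps,\delta}=\sigma h-h^2,\qquad Q=|f|-f^2,\qquad Q_0=|f_0|-f_0^2 .
\end{equation*}
We use It\^o's formula \cite[Chapter II]{Pr} in the following form. If $X=M+J$, where $M$ is a continuous semimartingale and $J$ is adapted, c\`adl\`ag and of finite variation, then
\begin{equation*}
\mathrm d(X^2)=2X\dd M+\mathrm d[M]+(X_-+X)\dd J .
\end{equation*}
Apply this to $X=h(\cdot,z)$, with $J$ the term containing $m$. The stochastic integral has a bounded integrand, so its mean is zero. Take expectations and integrate against $\theta\in C_c^\infty(\R^{d+1})$ with $0\le\theta\le1$. For $t<T$ we obtain
\begin{equation}\label{eq:ito}
\E\la Q_{\eps,\delta}(t),\theta\ra=\la Q_{\eps,\delta}(0-),\theta\ra+I_1+I_2+I_3,
\end{equation}
where, with $G(s)=\sigma-h(s-)-h(s)$,
\begin{align*}
I_1&=-\E\int_0^t\la\theta,(\sigma-2h)\Div_z(af)*\kappa\ra\dd s,\\
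I_2&=\E\int_0^t\big\la\theta,\tfrac12(\sigma-2h)\,\Delta(b^2f)*\kappa-|\nabla(bf)*\kappa|^2\big\ra\dd s,\\
I_3&=\E\int_{[0,t]\times\R^{d+1}}\la\theta G(s),\partial_v\kappa(\cdot-z')\ra\dd m(s,z') .
\end{align*}

\step{Step 2: Analysis of the three terms}
We let $\delta\to0$ and then $\eps\to0$, along sequences. In this limit $Q_{\eps,\delta}\to Q$ boundedly and almost everywhere.

For $I_1$, note that $(\sigma-2h)\,a\cdot\nabla_zh=a\cdot\nabla_zQ_{\eps,\delta}+2vD\psi_\delta h$. Since $\Div_za=0$,
\begin{equation*}
I_1=\E\int_0^t\la Q_{\eps,\delta},a\cdot\nabla_z\theta\ra\dd s+\E\int_0^t\la\theta,(\sigma-2h)\mathcal R_{\eps,\delta}(f)-2vD\psi_\delta h\ra\dd s .
\end{equation*}
The commutator term tends to zero by Lemma \ref{lem:comm} and dominated convergence in $(\omega,s)$. The term containing $\psi_\delta$ is bounded by $2\delta\|D\|_{L^1_{t,x}}$. Hence $I_1\to\E\int_0^t\la Q,a\cdot\nabla_z\theta\ra\dd s$.

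For $I_2$, let $f^\eps=f*_x\eta_\eps$. As $\delta\to0$ with $\eps$ fixed, the function paired with $\theta$ converges boundedly and almost everywhere to
\begin{equation*}
b^2\Big(\tfrac12(\sign(v)-2f^\eps)\Delta f^\eps-|\nabla f^\eps|^2\Big)=\tfrac12b^2\Delta\big(\sign(v)f^\eps-(f^\eps)^2\big).
\end{equation*}
Moving the Laplacian onto $\theta$ and letting $\eps\to0$ gives $I_2\to\E\int_0^t\la Q,\frac12b^2\Delta\theta\ra\dd s$.

For $I_3$, the bounds \eqref{eq:hbounds} give $|G|\le3$ and $\partial_vG\ge0$. Integrating by parts in $v$,
\begin{equation*}
\la\theta G,\partial_v\kappa(\cdot-z')\ra=-\la\theta\,\partial_vG+G\,\partial_v\theta,\kappa(\cdot-z')\ra\le3\|\partial_v\theta\|_{L^\infty} .
\end{equation*}

\step{Step 3: Removing the localization}
By Step 2, the limit of \eqref{eq:ito} is, for almost every $t$,
\begin{equation*}
\E\la Q(t),\theta\ra\le\la Q_0,\theta\ra+\E\int_0^t\la Q,L\theta\ra\dd s+3\|\partial_v\theta\|_{L^\infty}\,\E\,m([0,T]\times\R^{d+1}).
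\end{equation*}
Take $\theta=\theta_1(z/j)$, where $\theta_1=1$ near the origin, and let $j\to\infty$. The last term is $O(1/j)$. Moreover $L\theta\to0$ pointwise, and $|L\theta|\le C(1+|D|)$ because $v\partial_v\theta$ is bounded uniformly in $j$. Since $0\le Q\le|f|$, the lemma follows from \eqref{eq:integrable} and dominated convergence.
\end{proof}

\subsection{A commutator estimate}
Here time is fixed and $u\in W^{1,1}(\R^d)$. We use the classical commutator lemma \cite[Lemma II.1]{DL}: for $\phi\in L^\infty(\R^d)$, the functions
\begin{equation*}
c_\eps(\phi)=u\cdot\nabla(\phi*\eta_\eps)-\big(\Div(u\phi)-D\phi\big)*\eta_\eps
\end{equation*}
satisfy $\|c_\eps(\phi)\|_1\le C\|\nabla u\|_1\|\phi\|_\infty$ and tend to zero in $L^1_{\rm loc}$ as $\eps\to0$. As in \cite{GS}, the $v$-component of $a$ is handled by bounded variation in $v$.

\begin{Lem}\label{lem:comm}
Let $F\in\K$ and $S=\{|x|\le R,\ |v|\le R\}$. Then $\|\mathcal R_{\eps,\delta}(F)\|_{L^1(S)}$ is at most $C_{d,R}\|\nabla u\|_1$ and tends to zero as $(\eps,\delta)\to0$.
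\end{Lem}
\begin{proof}
Since $\Div_z(aF)=\Div(uF)-DF-vD\,\partial_vF$, we have
\begin{equation*}
\mathcal R_{\eps,\delta}(F)=\psi_\delta*_vc_\eps(F)+\iint\big(v'D(y)-vD(x)\big)\kappa(x-y,v-v')\,\partial_vF(y,\mathrm dv')\dd y .
\end{equation*}
The first term has both required properties, by the classical lemma for each $F(\cdot,v)$ and dominated convergence over $|v|\le R+1$. In the second term, on $S$,
\begin{equation*}
|v'D(y)-vD(x)|\le\delta|D(y)|+R|D(y)-D(x)| .
\end{equation*}
Integrate first in $v$ and then use $|\partial_vF(y,\cdot)|(\R)\le2$. The $L^1(S)$ norm of the second term is at most
\begin{equation*}
2\delta\|D\|_1+2R\sup_{|y|\le\eps}\|D(\cdot+y)-D\|_1 .
\end{equation*}
This is bounded by $(2+4R)\|D\|_1$, and it tends to zero by continuity of translations in $L^1$.
\end{proof}

The main result now follows by Perthame's argument \cite{Pe}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
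Let $f$ be given by Proposition \ref{prop:exist}. Since $|\chi(\rho_0)|=\chi(\rho_0)^2$, Lemma \ref{lem:renorm} gives $|f|=f^2$ almost everywhere. So for almost every $(\omega,t,x)$, the non-increasing function $v\mapsto f+1_{v<0}$ takes only the values $0$ and $1$, up to a null set. As $f$ is integrable in $v$, this function equals $1_{v<\rho}$ with $\rho=\int f\dd v$. Thus $f=\chi(\rho)$ almost everywhere. The function $\rho$ is $\mathcal P\otimes\mathcal B(\R^d)$-measurable, so it is a kinetic solution.

Now let $\rho_1,\rho_2$ be any two kinetic solutions, and put $f=\frac12(\chi(\rho_1)+\chi(\rho_2))$. Since $\K$ is convex, $f$ is a generalized kinetic solution, with the averaged initial datum and the averaged kinetic measure. We have $|f|=\frac12(\chi(\rho_1)^2+\chi(\rho_2)^2)$, and therefore
\begin{equation*}
\int_\R\big(|f|-f^2\big)\dd v=\frac14\int_\R\big(\chi(\rho_1)-\chi(\rho_2)\big)^2\dd v=\frac14|\rho_1-\rho_2| .
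\end{equation*}
The same identity holds for the initial data. Lemma \ref{lem:renorm} gives \eqref{eq:contraction}, and uniqueness follows.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:scheme}]
Fix $n$, and recall that $u_n$ is smooth with bounded derivatives.

\step{Step 1: Characteristics}
We solve
\begin{equation}\label{eq:char}
\mathrm dX=u_n(t,X)\dd t+b_n(\Xi)\dd W,\qquad\mathrm d\Xi=-\Xi D_n(t,X)\dd t
\end{equation}
by the transformation of Doss and Sussmann \cite{Do,Su}. For each path of $W$, consider the ordinary differential equation
\begin{equation*}
\dot Y=u_n(t,X)+\Xi\,b_n'(\Xi)D_n(t,X)W_t,\qquad\dot\Xi=-\Xi D_n(t,X),\qquad X:=Y+b_n(\Xi)W_t .
\end{equation*}
Along a solution, $\Xi$ keeps its sign and $|\Xi_t|\le|\Xi_s|\exp(|t-s|\|D_n\|_{L^\infty_{t,x}})$. Then $\dot Y$ is bounded, so solutions exist on all of $[0,T]$, forward and backward in time. The divergence of the vector field in $(Y,\Xi)$ is
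\begin{equation*}
\big(D_n+\Xi\,b_n'\,W_t\cdot\nabla D_n\big)-\big(D_n+\Xi\,b_n'\,W_t\cdot\nabla D_n\big)=0,
\end{equation*}
and the shear $(Y,\Xi)\mapsto(X,\Xi)$ has Jacobian one. By Liouville's theorem, the maps $\Phi_{s,t}:(X_s,\Xi_s)\mapsto(X_t,\Xi_t)$ are volume preserving diffeomorphisms of $\R^{d+1}$. They are continuous and adapted in $t\ge s$. The product rule for $b_n(\Xi)W$ shows that $(X,\Xi)$ solves \eqref{eq:char}.

\step{Step 2: The recursion}
Set $f_n(0)=\chi(\rho_0)$. Given $f_n(t_k)$, define
\begin{gather*}
f_n(t)=f_n(t_k)\circ\Phi_{t_k,t}^{-1}\quad\text{for }t_k\le t<t_{k+1},\qquad F=f_n(t_k)\circ\Phi_{t_k,t_{k+1}}^{-1},\\
\varrho=\int_\R F\dd v,\qquad f_n(t_{k+1})=\chi(\varrho),\qquad\mu_{k+1}(x,v)=\int_{-\infty}^v\big(\chi(\varrho)-F\big)(x,v')\dd v' .
\end{gather*}
Transport preserves the inequalities $0\le\sign(v)f_n\le1$ and the $L^1$ norm. It enlarges the bound for $|v|$ on the support by a factor of at most $\exp((t-t_k)\|D_n\|_{L^\infty_{t,x}})$. The collapse $F\mapsto\chi(\varrho)$ also preserves these inequalities, and it increases neither the $L^1$ norm nor the bound for $|v|$. So $f_n$ satisfies Parts 1 and 2, with $K_n=\|\rho_0\|_\infty\exp(T\|D_n\|_{L^\infty_{t,x}})$.

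The integrand defining $\mu_{k+1}$ equals $1_{v'<\varrho}-(F+1_{v'<0})$, and $0\le F+1_{v'<0}\le1$. It is thus non-negative for $v'<\varrho$ and non-positive for $v'>\varrho$, and its integral over $\R$ is zero. Hence $\mu_{k+1}\ge0$, it vanishes for $|v|>K_n$, and $\|\mu_{k+1}\|_{L^1_{x,v}}\le4K_n\|\rho_0\|_1$.

\step{Step 3: The weak formulation}
For $t\in[t_k,t_{k+1})$, volume preservation gives $\la f_n(t),\varphi(t)\ra=\la f_n(t_k),\varphi(t,\Phi_{t_k,t})\ra$. By \eqref{eq:char} and It\^o's formula,
\begin{equation*}
\mathrm d\big[\varphi(t,\Phi_{t_k,t}(z))\big]=(\partial_t\varphi+L_n\varphi)(t,\Phi_{t_k,t}(z))\dd t+(b_n\nabla\varphi)(t,\Phi_{t_k,t}(z))\cdot\dd W_t .
\end{equation*}
Multiply by the $\mathcal F_{t_k}$-measurable factor $f_n(t_k,z)$ and integrate in $z$. The stochastic Fubini theorem \cite{Ve} allows us to exchange $\mathrm dz$ and $\mathrm dW$ for a jointly progressively measurable integrand $H$ with $\int(\int|H(t,z)|^2\dd t)^{1/2}\dd z<\infty$ almost surely. It applies here because $|H|\le C_{\varphi,n}|f_n(t_k,z)|$.

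Changing variables back, we see that the two sides of \eqref{eq:weak}, with $L_n$ and $b_n$, have the same increments on $[t_k,t_{k+1})$. At $t_{k+1}$ the left side jumps by
\begin{equation*}
\la\chi(\varrho)-F,\varphi(t_{k+1})\ra=-\la\mu_{k+1},\partial_v\varphi(t_{k+1})\ra,
\end{equation*}
which is the jump of the right side. This proves Part 3. Finally, each process $\la f_n,\varphi\ra$ is adapted and c\`adl\`ag. Hence $f_n$ is predictable, both weak-$*$ in $L^\infty_{x,v}$ and in the separable space $L^2_{x,v}$.
\end{proof}

\end{document}
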